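\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\emp}{\widehat{\mu}^N}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Concentration of empirical measures without truncation]
{Concentration inequalities for empirical measures:
a short proof without truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Transport inequalities, Sanov's theorem, method of types}

\begin{abstract}
We give a short elementary proof of the concentration inequality of Bolley,
Guillin and Villani for the empirical measure of independent variables whose law
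satisfies a transportation inequality $T_p$. The proof applies the method of
types to one infinite grid of cubes. It treats all $p\geq 1$ at once, loses no
constant at $p=2$, and gives an explicit bound for every sample size.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A particle method replaces a probability measure $\mu$ on $\rr^d$ by a cloud of
random points $X^1,\dots,X^N$, that is, by the empirical measure
\[
\emp:=\frac1N\sum_{i=1}^N\delta_{X^i}.
\]
To trust the output, one needs to know how unlikely an error of size $\eps$ is,
for the value of $N$ actually used. For independent points with law $\mu$,
Sanov's theorem describes this probability in terms of relative entropy, but
only in the limit $N\to\infty$.

Bolley, Guillin and Villani~\cite{BGV} obtained an estimate for finite $N$ in
the Wasserstein distance $W_p$. Their main theorem\footnote{Theorem~1.1 in the
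arXiv version, whose numbering we use; Theorem~2.1 in the journal.} states that
if $\mu$ satisfies the inequality $T_p(\lambda)$ recalled below, with
$1\leq p\leq 2$, then for all $\lambda'<\lambda$ and $d'>d$,
\begin{equation}\label{bgv}
N\geq N_0\max(\eps^{-(d'+2)},1)\quad\Longrightarrow\quad
\pp\bigl[W_p(\mu,\emp)>\eps\bigr]\leq e^{-\gamma_p\frac{\lambda'}{2}N\eps^2}.
\end{equation}
Here $\gamma_p=1$ for $p<2$, $\gamma_2=3-2\sqrt2$, and $N_0$ depends on the
parameters and on a square-exponential moment of $\mu$, but not on $\eps$.
Their proof restricts $\mu$ to a large ball, estimates the effect of this on the
sample and on the $T_p$ inequality, covers the probability measures on the ball
by small Wasserstein balls, and applies a minimax theorem to each of these. The
radius is then optimized, separately for $p<2$ and $p=2$. This scheme was
recently carried over to curved spaces by Junn\'e~\cite{Jun}.

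The simplest alternative we know of goes through the mean. For $p\leq2$, one
tensorizes $T_p(\lambda)$ and applies the argument of Marton~\cite{Mar} or of
Bobkov and G\"otze~\cite{BG} to obtain
\begin{equation}\label{mean}
\pp\bigl[W_p(\mu,\emp)>\ee\,W_p(\mu,\emp)+r\bigr]\leq e^{-\frac\lambda2Nr^2};
\end{equation}
see~\cite{GL,Goz,NWR}. It remains to bound the expectation. This is how
Boissard~\cite{Boi} simplified the case $p=1$. For general $p$, the bounds
of~\cite{BLG,DSS,FG} use couplings along nested partitions, together with a
decomposition of the space into shells. Combined with~\eqref{mean}, the bound of
Fournier and Guillin~\cite[Theorem~1]{FG} yields the conclusion of~\eqref{bgv},
with $\gamma_p=1$, once $N$ is of order $\eps^{-\max(d,2p)}$ (up to a logarithm
if $d=2p$). This often improves on~\eqref{bgv}, although a further argument is
needed to recover it when $d=1$ and $p>3/2$. The deduction is quick, but it
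rests on three separate results: tensorization, the passage from transport to
concentration, and the rate of convergence in mean.

The proof given here needs none of these, nor any truncation, duality or
covering of a space of measures. We cut $\rr^d$ into cubes of diameter $\delta$
and count the sample points in each cube. If $P$ is the probability of the list
of counts which has been observed, then
\begin{equation}\label{idea}
W_p(\mu,\emp)\leq\delta+\sqrt{\frac{2}{\lambda N}\log\frac1P}.
\end{equation}
A large error can therefore occur only with an improbable list, and a union
bound controls the total probability of such lists. The results are stated in
Section~\ref{secresults} and proved in Section~\ref{secproof}.

\section{Tools and main results}\label{secresults}

\subsection{Wasserstein distances}

For $1\leq p<\infty$ and probability measures $\mu,\nu$ on $\rr^d$, set
\[
W_p(\nu,\mu):=\inf_\pi\Bigl(\int|x-y|^p\,d\pi(x,y)\Bigr)^{1/p},
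\qquad
H(\nu|\mu):=\int\log\frac{d\nu}{d\mu}\,d\nu,
\]
where $\pi$ ranges over the couplings of $\nu$ and $\mu$, and
$H(\nu|\mu)=+\infty$ unless $\nu\ll\mu$. The only theorem about optimal
transport that we use is that $W_p$ is a distance on the measures with a finite
moment of order $p$~\cite[Theorem~7.3]{Vil}. Given $\lambda>0$, the
{\bf transportation inequality} $T_p(\lambda)$ for $\mu$ reads
\[
W_p(\nu,\mu)\leq\sqrt{\frac2\lambda\,H(\nu|\mu)}
\qquad\text{for every probability measure }\nu.
\]
We shall apply it only to measures $\nu$ with bounded support. Note that the
conditioned measure $\mu[\,\cdot\,|B]$ has relative entropy $\log(1/\mu[B])$.

\subsection{Types}

Given a countable partition $(Q_j)$ of the space, the {\bf type} of a sample is
the list $n=(n_j)$, where $n_j$ is the number of sample points in $Q_j$. The
method of types~\cite{Csi98} combines two facts: the probability of a type is
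bounded in terms of its relative entropy, and a partition with $k$ cells has at
most $(N+1)^k$ types. Our partition will be infinite, so the second fact will
need a substitute.

\subsection{Sanov-type theorems}

From now on $X^1,\dots,X^N$ are independent with law~$\mu$.

\begin{theorem}\label{thmmain}
Let $1\leq p<\infty$, and suppose that the probability measure $\mu$ on $\rr^d$
satisfies $T_p(\lambda)$. Given $d'>d$ and $\lambda'<\lambda$, there is
$N_0=N_0(d,d',\lambda,\lambda')$ such that
\[
\pp\bigl[W_p(\mu,\emp)>\eps\bigr]\leq e^{-\frac{\lambda'}{2}N\eps^2}
\]
whenever $\eps>0$ and $N\geq N_0\max(\eps^{-(d'+2)},1)$.
\end{theorem}

This contains~\eqref{bgv}, with $\gamma_2$ replaced by $1$, and with a constant
$N_0$ which involves neither $p$ nor a moment of $\mu$.

\begin{remark}
It was already known from~\eqref{mean} that the loss at $p=2$ is not intrinsic;
see for instance~\cite{Jun}. One cannot take $\lambda'>\lambda$ in general.
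Indeed, the standard Gaussian law satisfies $T_2(1)$~\cite{Tal}, and for this
law $W_p(\mu,\emp)$ is at least $|N^{-1}\sum_iX^i|$, which exceeds a fixed
$\eps$ with probability $e^{-N\eps^2/2+o(N)}$.
\end{remark}

\begin{remark}
For $p>2$, Theorem~\ref{thmmain} improves~\cite[Theorem~1.6(iii)]{BGV} by
removing the additional term $\exp(-(N\eps^{d'+2})^{2/d'})$. The hypothesis is
not empty in this range. If $\mu$ is uniform on $[0,1]$ and $\nu\ll\mu$ has
distribution function $F$, then $F$ transports $\nu$ to $\mu$, and Pinsker's
inequality gives
$W_p(\nu,\mu)\leq\sup_{[0,1]}|F(x)-x|\leq\sqrt{H(\nu|\mu)/2}$ for all $p$.
\end{remark}

Theorem~\ref{thmmain} will be read off from a bound which holds without any
condition on $N$.

\begin{theorem}\label{thmexplicit}
Under the same assumption on $\mu$, for all $N\geq1$, $\eps>0$ and $s\in(0,1)$,
\begin{equation}\label{explicit}
\pp\bigl[W_p(\mu,\emp)>\eps\bigr]\leq
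\exp\left(-(1-s)^3\,\frac\lambda2\,N\eps^2
+\frac{N^{2s}}{s}\Bigl(2+\frac{\sqrt{2\pi d/\lambda}}{s^2\eps}\Bigr)^{d}\right).
\end{equation}
\end{theorem}

\subsection{Strategy and plan}

The inequality $T_p(\lambda)$ says nothing about $\emp$ itself, whose relative
entropy is usually infinite. In Step~1 we therefore spread each sample point
over its cube according to $\mu$. The resulting measure depends only on the
type, and the classical bound on the probability of a type gives~\eqref{idea}.
Reweighting a measure cell by cell is a familiar device, used for Wasserstein
estimates in~\cite{DSS}. Discretization followed by the method of types is also
how Csisz\'ar~\cite{Csi06} and Baldasso, Oliveira, Pereira and Reis~\cite{BOPR}
prove the asymptotic Sanov theorem, with finite partitions.

A finite partition of $\rr^d$ has an unbounded cell, inside which the cost of
transport is not controlled. Step~2 allows us to keep all the cubes instead. The
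number of types is replaced by $\sum_nP_n^s$, where $P_n$ is the probability of
the type $n$ and $s$ is small, and this sum is bounded by a product to which
remote cubes contribute almost nothing. Related estimates appear in information
theory on infinite alphabets: see~\cite{Zha} for Chernoff bounds based on power
sums, and~\cite{BGG,AJOS} for coding bounds in which the decay of the letter
probabilities replaces the size of the alphabet.

Step~3 bounds the mass of a cube by Marton's argument~\cite{Mar}, which tests
the transportation inequality on a conditioned measure. Step~4 fixes $s$. Thus
the devices are classical, and our contribution is to combine them on an
infinite grid. We are not aware of an earlier proof of~\eqref{bgv} along these
lines.

\subsection{Remarks and further developments}

Steps~1 and~2 use no Euclidean structure. Suppose that a Polish space is
partitioned into countably many Borel sets $Q_j$ of diameter at most $\delta$,
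and that $\mu$ has a finite moment of order $p$ and satisfies
$\Phi(W_p(\nu,\mu))\leq H(\nu|\mu)$ for all $\nu$, with $\Phi$ nondecreasing.
The same two steps give, for $r>0$ and $0<s<1$,
\[
\pp\bigl[W_p(\mu,\emp)>\delta+r\bigr]\leq
\exp\Bigl(-(1-s)N\Phi(r)+\frac{N^{2s}}{s}\sum_j\mu[Q_j]^{s^2}\Bigr).
\]

We do not improve the exponent $d'+2$ of~\cite{BGV}. When $p\leq2$ and $d>2p$,
the multiscale estimates recalled in the Introduction give the better exponent
$d$. Nor do we revisit the applications to interacting particles in~\cite{BGV};
they take~\eqref{bgv} as an input, and Theorem~\ref{thmmain} can be used in its
place.

\section{Proof of the concentration estimates}\label{secproof}

Applying $T_p(\lambda)$ to $\mu[\,\cdot\,|B]$, for a ball $B$ of positive mass,
shows that $\mu$ is at finite $W_p$ distance from a measure with bounded
support. So $\mu$ has a finite moment of order $p$, and after a translation we
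may assume that its mean is $0$.

Fix $N\geq1$, $\eps>0$ and $s\in(0,1)$. Partition $\rr^d$ into the cubes
\[
Q_j:=h\bigl(j+[0,1)^d\bigr),\qquad j\in\zz^d,\qquad h:=s\eps/\sqrt d,
\]
which have diameter $s\eps$. Almost surely no sample point falls in a cube of
zero mass, so we let $j$ range only over the indices for which
$m_j:=\mu[Q_j]>0$, and we write $\mu_j:=\mu[\,\cdot\,|Q_j]$. The types are the
countably many lists $n=(n_j)$ of nonnegative integers with sum $N$. Let
$A_n\subset(\rr^d)^N$ be the set of samples of type $n$, and
$P_n:=\mu^{\otimes N}[A_n]>0$.

\bigskip

{\bf Step~1: A large error forces an improbable type.} For a type $n$, let
\[
\nu_n:=\sum_j\frac{n_j}{N}\,\mu_j .
\]
Its density with respect to $\mu$ is $n_j/(Nm_j)$ on $Q_j$. Hence the density of
$\nu_n^{\otimes N}$ with respect to $\mu^{\otimes N}$ is constant on $A_n$, with
value
\[
\prod_{j:\,n_j>0}\Bigl(\frac{n_j}{Nm_j}\Bigr)^{n_j}=e^{NH(\nu_n|\mu)}.
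\]
It follows that $P_n\,e^{NH(\nu_n|\mu)}=\nu_n^{\otimes N}[A_n]\leq1$.

Suppose that the sample has type $n$, and let $Q_{j(i)}$ be the cube containing
$X^i$. Then $\frac1N\sum_i\delta_{X^i}\otimes\mu_{j(i)}$ is a coupling of $\emp$
and $\nu_n$ in which no mass leaves its cube, so $W_p(\emp,\nu_n)\leq s\eps$.
By the triangle inequality and $T_p(\lambda)$,
\[
W_p(\mu,\emp)\leq s\eps+\sqrt{\frac2\lambda H(\nu_n|\mu)}
\leq s\eps+\sqrt{\frac{2}{\lambda N}\log\frac1{P_n}}.
\]
Thus $W_p(\mu,\emp)>\eps$ forces $P_n\leq e^{-t}$, where
$t:=(1-s)^2\frac\lambda2N\eps^2$, and
\begin{equation}\label{step1}
\pp\bigl[W_p(\mu,\emp)>\eps\bigr]\leq\sum_{n:\,P_n\leq e^{-t}}P_n
\leq e^{-(1-s)t}\sum_nP_n^s .
\end{equation}

\bigskip

{\bf Step~2: Summation over the types.} Group the types according to the finite
set $S=\{j:\,n_j>0\}$. At most $N^{|S|}$ types correspond to a given $S$. For
any one of them to occur, there must be distinct indices $(i_j)_{j\in S}$ with
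$X^{i_j}\in Q_j$ for all $j\in S$. There are at most $N^{|S|}$ choices of these
indices, so $P_n\leq N^{|S|}\prod_{j\in S}m_j$ by independence. Therefore
\begin{equation}\label{step2}
\sum_nP_n^s\leq\sum_{S\text{ finite}}\ \prod_{j\in S}\bigl(N^2m_j^s\bigr)
=\prod_j\bigl(1+N^2m_j^s\bigr)
\leq\exp\Bigl(\frac{N^{2s}}{s}\sum_jm_j^{s^2}\Bigr).
\end{equation}
The last inequality holds because $(1+x)^s\leq1+x^s\leq e^{x^s}$ for $x\geq0$.

\bigskip

{\bf Step~3: The mass of a cube.} The mean of $\mu_j$ lies in the closure of
$Q_j$, and the mean of $\mu$ is $0$. By Jensen's inequality, $W_p$ is at least
the distance between the means, so
\[
\dist(0,Q_j)\leq W_p(\mu_j,\mu)\leq\sqrt{\frac2\lambda\log\frac1{m_j}},
\qquad\text{whence}\qquad
m_j\leq e^{-\frac\lambda2\dist(0,Q_j)^2}.
\]
In each coordinate, the intervals of the grid lie at distances $0,h,2h,\dots$
from the origin, each value occurring twice. Comparing a sum with a Gaussian
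integral, we find
\begin{equation}\label{step3}
\sum_jm_j^{s^2}\leq\Bigl(2\sum_{k\geq0}e^{-\lambda s^2h^2k^2/2}\Bigr)^d
\leq\Bigl(2+\frac{\sqrt{2\pi/\lambda}}{sh}\Bigr)^d .
\end{equation}
Since $h=s\eps/\sqrt d$, the bounds \eqref{step1}, \eqref{step2}
and~\eqref{step3} give~\eqref{explicit}. Theorem~\ref{thmexplicit} is proved.

\bigskip

{\bf Step~4: Choice of $s$.} Given $\lambda'<\lambda$ and $d'>d$, take
$s\in(0,1/2)$ so small that
\[
\kappa:=\tfrac12\bigl((1-s)^3\lambda-\lambda'\bigr)>0
\qquad\text{and}\qquad(1-2s)(d'+2)\geq d+2,
\]
and set
\[
C:=\frac1s\Bigl(2+\frac{\sqrt{2\pi d/\lambda}}{s^2}\Bigr)^d,\qquad
N_0:=(C/\kappa)^{1/(1-2s)},\qquad u:=\max(\eps^{-1},1).
\]
If $N\geq N_0\,u^{d'+2}$, then $\kappa N^{1-2s}\geq Cu^{d+2}\geq Cu^d\eps^{-2}$.
The positive term in the exponent of~\eqref{explicit} is then at most
$CN^{2s}u^d\leq\kappa N\eps^2$, and the whole exponent is at most
$-\frac{\lambda'}2N\eps^2$. This proves Theorem~\ref{thmmain}.\qed

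\end{document}
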